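# Singular reduction along strong Dirac maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction theorem of Bălibanu and Mayrand assumes that the moment map meets the level cleanly, that the isotropy has constant dimension, and that the quotient is a manifold. We remove all three assumptions when the data integrate to groupoids and the stabilizer groupoid acts properly. Every such reduction is locally the zero-level reduction of a Dirac manifold by a compact Lie group. Suppose in addition that the data are presymplectic, or real analytic, or have a smooth level set. Then the reduced space has a canonical Whitney stratification by Dirac manifolds, and the residual map is strong Dirac on every stratum. The main tool is a partial linearization theorem for Lie groupoids that need not be proper.

## 1. Introduction

### 1.1. Previous results

Let $\Phi:M\to X$ be a strong Dirac map, and let $(S,\gamma)$ be a $Z$-level of $X$ with stabilizer algebroid $B$. Bălibanu and Mayrand [BM, §2.3] prove that $(M\times_XS)/B$ is a Dirac manifold with a strong Dirac map to $Z$, provided that:

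- the fibre product is clean;
- the isotropy algebras have constant dimension;
- the quotient is a manifold and the quotient map is a submersion.

Their global version [BM, §5.1] treats free and proper groupoid actions. These results extend [CM]. Mayrand [Ma] generalized the level to any 1-shifted coisotropic, again assuming a clean intersection and a smooth quotient. Ait Mohamed and Mayrand [AM] construct a Poisson bracket on the invariant functions of a smooth 1-shifted coisotropic.

Non-clean levels were stratified by Sjamaar–Lerman [SL] and Bates–Lerman [BL] for group actions on symplectic manifolds. Mol [Mo] treats a proper symplectic groupoid acting on a symplectic manifold, with a leaf as the level. Quotients of smooth Poisson and Dirac manifolds by proper group actions are treated in [FOR, JRS]. In algebraic geometry there is a related local structure theorem for shifted symplectic stacks [Pa].

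We prove a singular reduction theorem for the levels of both [BM] and [Ma], with $M$ an arbitrary Dirac manifold. Neither groupoid has to be proper, and the ambient groupoid need not act properly. To my knowledge the stratification is new already for symplectic reduction along a submanifold.

### 1.2. Setting

Manifolds, including spaces of arrows, are real, Hausdorff and second countable. Submanifolds are embedded.

For a Dirac structure $L$ on $P$, let $\operatorname{ran}L$ be its projection to $TP$, and let $\ker L=L\cap TP$. The annihilator of $\operatorname{ran}L$ is $L\cap T^*P$. The radical of the induced 2-form on $\operatorname{ran}L$ is $\ker L$. As in [BM], *nondegenerate* means that $L$ is the graph of a 2-form. Put
$$-L=\{(v,-\alpha):(v,\alpha)\in L\},\qquad L+b=\{(v,\alpha+i_vb):(v,\alpha)\in L\}.$$
If $L$ is $\eta$-twisted, then $L+b$ is $(\eta-db)$-twisted.

Pullbacks $r^*L$ are taken pointwise, and are written $L|_R$ for inclusions. A pullback is a Dirac structure whenever it is smooth, for instance when $r$ is transverse to $\operatorname{ran}L$. A map $\Phi:M\to X$ is *strong Dirac* if $\Phi^*\eta_X=\eta_M$, $\Phi_*L_M=L_X$, and $\ker L_M\cap\ker\Phi_*=0$.

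The algebroid of a Lie groupoid is $\ker\mathsf s_*$ along the units, with anchor $\rho=\mathsf t_*$. A multiplicative 2-form $\varpi$ defines $\sigma_\varpi(a)=1^*(i_a\varpi)$.

We fix three pieces of data.

**The target.** $(\mathcal G\rightrightarrows X,\Omega,\eta_X)$ is a quasi-symplectic groupoid [BCWZ, Xu] with algebroid $A$. Thus $\Omega$ is multiplicative and $d\Omega=\mathsf s^*\eta_X-\mathsf t^*\eta_X$. With $\sigma=\sigma_\Omega$, the map $(\rho,\sigma)$ identifies $A$ with an $\eta_X$-twisted Dirac structure $L_X$.

**The space.** $\Phi:(M,L_M)\to X$ is strong Dirac, and $\mathcal G$ acts along $\Phi$ with $\mathsf t^*L_M=\mathsf s^*L_M+\Omega$ on $\mathcal G\ltimes M$. We write $a_M$ for the infinitesimal action of $a\in A$.

**The level.** Let $(Z,L_Z,\eta_Z)$ be a twisted Dirac manifold. A *$Z$-level* consists of a Lie groupoid $\mathcal H\rightrightarrows S$, a morphism $f:\mathcal H\to\mathcal G$ over $p:S\to X$, a map $q:S\to Z$, and a Dirac structure $L_S$, subject to four conditions.

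- **(L1)** $L_S$ is twisted by $p^*\eta_X-q^*\eta_Z$.
- **(L2)** $q\mathsf s=q\mathsf t$ and $\mathsf t^*L_S=\mathsf s^*L_S+f^*\Omega$.
- **(L3)** For $s\in S$ and $(u,\beta)\in L_{Z,q(s)}$, there are $v\in T_sS$ and $a\in A_{p(s)}$ with $q_*v=u$, $p_*v=\rho a$, and $(v,p^*\sigma a-q^*\beta)\in L_S$.
- **(L4)** The map $h\mapsto(\rho h,f_*h)$ sends $\operatorname{Lie}(\mathcal H)_s$ onto
$$B_s=\{(v,a):q_*v=0,\ p_*v=\rho a,\ (v,p^*\sigma a)\in L_S\}.$$

Take $S\subset X\times Z$ and $L_S=\operatorname{graph}\gamma$. Then (L1) and (L3) are the compatibility conditions of [BM], and $B$ is their stabilizer algebroid. Condition (L2) is the relative form of their definition of a stabilizer subgroupoid. It is automatic for a source-connected integration of $B$, by uniqueness of multiplicative forms [BCWZ, §3]. When $Z$ is a point and $L_S$ is arbitrary, we obtain the 1-shifted coisotropics of [Ma].

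Put
$$N=M\times S,\qquad L_N=L_M\times(-L_S),\qquad C=\{(m,s):\Phi(m)=p(s)\}.$$
The groupoid $\mathcal H$ acts on the closed set $C$ by $h(m,s)=(f(h)m,\mathsf th)$. The action is *proper* if $(h,c)\mapsto(hc,c)$ is a proper map. Let $\pi:C\to Q=C/\mathcal H$ be the quotient map, and let $\bar q:Q\to Z$ be induced by $q$.

A function on an open subset of $Q$ is *smooth* if its pullback to $C$ extends locally to smooth functions on $N$. Other quotients of subsets of manifolds are treated in the same way. A *submanifold* of $Q$ is a subset that is a manifold for the induced smooth structure.

### 1.3. Results

**Theorem A (local normal form).** *Let $c\in C$ have compact stabilizer $K$. There exist:*

- *a submanifold $V\subset N$, identified with a ball about $0=c$ in an orthogonal representation of $K$, such that $\nu=q|_V$ is invariant;*
- *an invariant $\nu^*\eta_Z$-twisted Dirac structure $L_V$;*
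- *an equivariant map $\mu:V\to\mathfrak k^*$ with $(\xi_V,d\mu^\xi)\in L_V$ for all $\xi\in\mathfrak k$.*

*They have the following properties.*

**(a)** *$V\cap C=\mu^{-1}(0)$, and $r^*L_V=r^*L_N$ for every smooth map $r$ with values in $\mu^{-1}(0)$.*

**(b)** *$\ker L_V\cap\ker\nu_*=0$, and $\nu_*L_V=L_Z$ at every point of $\mu^{-1}(0)$.*

**(c)** *There are a ball $U$ and an embedding $\Psi:U\times V\to N$ with $\Psi(0,v)=v$ that maps $U\times\mu^{-1}(0)$ onto an open subset of $C$. On $U\times\mu^{-1}(0)$ we have $\Psi(u,v)=h(u,v)v$, for a smooth map $h:U\times V\to\mathcal H$.*

**(d)** *If the action is proper, then $\mathcal H\ltimes C$ restricts over $\mu^{-1}(0)$ to $K\ltimes\mu^{-1}(0)$. Moreover, $\mu^{-1}(0)/K\to Q$ is a diffeomorphism onto an open subset.*

**(e)** *If $L_M$ and $L_S$ are nondegenerate, the linear coordinates can be chosen so that $\mu^\xi(t,w)=\frac12\omega_W(\xi w,w)$. Here $t$ lies in a trivial representation and $w$ in a symplectic representation $W$ with $W^K=0$.*

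*If all the data are real analytic, then (a)–(d) hold with $\mu$ analytic in the linear coordinates.*

For $Y\subset Q$ write $\widehat Y=\pi^{-1}(Y)$. Call a submanifold $Y$ **reduced** if it satisfies the conclusions of the theorem of [BM]:

- $\widehat Y$ is a submanifold of $N$, and $\pi:\widehat Y\to Y$ is a submersion;
- $L_N|_{\widehat Y}=\pi^*L_Y$ for a (necessarily unique) Dirac structure $L_Y$;
- $\bar q:(Y,L_Y)\to Z$ is strong Dirac.

The *type* of a point is the isomorphism class of its stabilizer. A *type set* consists of all points of $Q$ of one type. A smooth curve $r$ in $C$ is *admissible* if it has constant type and $r'(0)\in\operatorname{ran}L_N$. A submanifold $Y$ of constant type is *saturated* if $r'(0)$ is tangent to $\widehat Y$ for every admissible $r$ with $r(0)\in\widehat Y$. Lemma 5 shows that $\widehat Y$ is a manifold here.

**Theorem B (singular reduction).** *Suppose that $\mathcal H$ acts properly on $C$.*

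1. *$Q$ is locally compact and Hausdorff, and every saturated submanifold is reduced. In particular, every relatively open subset of a type set that is a manifold is reduced. Through each point passes a unique germ of saturated submanifold $Y$ with $L_Y$ nondegenerate.*

2. *$Q$ has a canonical, locally finite Whitney stratification by saturated, hence reduced, submanifolds in each of these cases:*

   (i) *$L_M$ and $L_S$ are nondegenerate;*

   (ii) *$C$ is a submanifold of $N$, whether or not the intersection is clean;*

   (iii) *all the data are real analytic.*

   *In cases (i) and (ii), the strata are the connected components of the type sets.*

3. *If $Z$ is a Poisson manifold, for instance a point, then $C^\infty(Q)$ has a unique Poisson bracket for which the inclusion of every saturated submanifold is Poisson. The map $\bar q$ is Poisson.*

Section 6 shows that properness cannot simply be omitted, and that part 2 fails for general smooth data.

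The infinitesimal theorem of [BM] also covers regular quotients of non-integrable or non-proper data, which Theorem B does not. For those, Proposition 6 gives a smaller improvement that contains their theorem in the real case. We do not treat holomorphic structures.

## 2. Preliminaries

If $\mathsf t^*L=\mathsf s^*L+\varpi$ on a Lie groupoid, then
$$(\rho a,\sigma_\varpi a)\in L\quad\text{for every element $a$ of its algebroid.}\tag{1}$$
Indeed, $(a,0)\in\mathsf s^*L$, so $i_a\varpi=\mathsf t^*\alpha$ with $(\rho a,\alpha)\in L$. Restricting to the units gives $\alpha=\sigma_\varpi a$.

Since $\Phi$ is strong Dirac, it follows that
$$(w,\Phi^*\alpha)\in L_M\iff (w,\alpha)=(a_M,\sigma a)\text{ for some }a\in A.\tag{2}$$

For $c=(m,s)\in C$, let $T_c=\{(w,v)\in T_cN:\Phi_*w=p_*v\}$, and let $\Lambda_c$ be the pullback of $L_N$ to this vector space. Put
$$O_c=\{(a_M(m),v):(v,a)\in B_s\},\qquad \mathfrak i_c=\{a:(0,a)\in B_s,\ a_M(m)=0\}.$$
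By (L4), $O_c$ is the tangent space to the orbit of $c$, and $\mathfrak i_c$ is the image under $f_*$ of the Lie algebra of the stabilizer.

The next lemma is the linear algebra of [BM, §2.3], which needs no cleanness.

**Lemma 1.** *We have $q_*\Lambda_c=L_Z$ and $\ker\Lambda_c\cap\ker q_*=O_c$. The covector $(\Phi^*\alpha,-p^*\alpha)$ annihilates $\operatorname{ran}L_{N,c}$ if and only if $\alpha\in\sigma(\mathfrak i_c)$.*

*Proof.* The annihilator of $T_c$ consists of the covectors $(\Phi^*\alpha,-p^*\alpha)$. By (2),
$$\big((w,v),(\Phi^*\alpha,\,q^*\beta-p^*\alpha)\big)\in L_N$$
if and only if there is an $a$ with $w=a_M(m)$, $\alpha=\sigma a$, and $(v,p^*\sigma a-q^*\beta)\in L_S$.

Thus (L3) gives $L_Z\subset q_*\Lambda_c$, and both sides are Lagrangian. Taking $\beta=0$ gives the second claim. Taking $\beta=0$ and $(w,v)=0$ gives the third. ∎

**Lemma 2.** *Let $r:R\to N$ be smooth with values in $C$, and let $h:R\to\mathcal H$ be smooth with $hr$ defined. Then $(hr)^*L_N=r^*L_N$.*

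*Proof.* Write $r=(r_M,r_S)$. Then
$$r^*L_N=\{(v,\alpha-\alpha'):(v,\alpha)\in r_M^*L_M,\ (v,\alpha')\in r_S^*L_S\}.$$
Acting by $h$ gauge transforms both $r_M^*L_M$ and $r_S^*L_S$ by $h^*f^*\Omega$. The two changes cancel. ∎

**Lemma 3.** *Let $g:P\to\mathcal G$ be smooth, with $\Phi(m_0)=\mathsf sg(w_0)$. For $w$ near $w_0$ there is a smooth family $\Psi_w$ of local diffeomorphisms of $M$, defined near $m_0$, such that*
$$\Phi(\Psi_wm)=\mathsf tg(w)\iff\Phi(m)=\mathsf sg(w).$$
*When these equalities hold, $\Psi_wm=g(w)m$. If $g(w_0)$ is a unit, we can arrange that $\Psi_w=\mathrm{id}$ whenever $g(w)$ is a unit.*

*Proof.* Choose a chart $\varepsilon(y,a)$ around $g(w_0)$ such that $\mathsf s\varepsilon(y,a)=y$ and each $\varepsilon(\cdot,a)$ is a local bisection. At a unit, also require $\varepsilon(y,0)=1_y$. Write $g(w)=\varepsilon(\mathsf sg(w),a(w))$, and set $\Psi_wm=\varepsilon(\Phi m,a(w))\,m$. ∎

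In particular, the action of a local bisection of $\mathcal H$ on $C$ extends to a local diffeomorphism of $N$ that preserves $C$ and its complement.

Below, $\varepsilon(y,a)$ always denotes such a chart at a unit of the relevant groupoid. The variable $a$ lies in the algebroid fibre, and $\partial_a\varepsilon=\mathrm{id}$ at the centre.

## 3. Partial linearization of Lie groupoids

Zung proved the linearization theorem for a proper groupoid at a fixed point, and suggested that there should be a partial version for non-proper groupoids [Zu]. The following is such a version. It is a smooth analogue of the slice theorem of Alper–Hall–Rydh [AHR]. The proof applies Bochner's averaging formula on a Banach manifold.

**Proposition 4.** *Let $\Gamma\rightrightarrows P$ be a Lie groupoid, and let $K$ be a compact subgroup of an isotropy group $\Gamma_x$. There are a neighbourhood $P_0$ of $x$, identified with a ball in an orthogonal representation of $K$, and a Lie groupoid morphism*
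$$\lambda:K\ltimes P_0\to\Gamma$$
*over the inclusion, with $\lambda(k,x)=k$. If $\Gamma$ is real analytic, the chart and $\lambda$ can be chosen analytic.*

*Proof.* In this proof $A_x$ is the algebroid fibre of $\Gamma$. Integrals use normalized Haar measure.

*Step 1: we may assume $\rho(A_x)=0$.* Choose a small submanifold $P'$ through $x$ complementary to $\rho(A_x)$. Then $\Gamma|_{P'}$ is a Lie groupoid with the same isotropy at $x$ and with zero anchor there.

Suppose $\lambda$ has been constructed for it. Let $\mathfrak u\subset A_x$ be a complement to $\ker\rho$. Then $(y,a)\mapsto\mathsf t\varepsilon(y,a)$ is a local diffeomorphism $P'\times\mathfrak u\to P$. Let $K$ act trivially on $\mathfrak u$, and set
$$\lambda(k,\mathsf t\varepsilon(y,a))=\varepsilon(ky,a)\,\lambda(k,y)\,\varepsilon(y,a)^{-1}.$$
This is the required morphism for $\Gamma$.

*Step 2: an action on a space of maps.* Let $\mathcal B$ be the set of continuous maps $u:K\to\Gamma$ such that $\mathsf su$ is a constant $y(u)$ and $u(1)=1_{y(u)}$. The formula
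$$(\alpha_ku)(g)=u(gk)\,u(k)^{-1}$$
defines a left action of $K$ on $\mathcal B$. It fixes the inclusion $\iota:K\to\Gamma$, and $y(\alpha_ku)=\mathsf tu(k)$.

Identify $P$ near $x$ with $T_xP$ near $0$. Lifting radial paths by a connection for $\mathsf s$ gives a smooth map $\phi(g,y)$, for $g\in K$ and small $y$, with $\mathsf s\phi(g,y)=y$ and $\phi(g,0)=g$. Put
$$E(g,y,a)=\varepsilon\big(\mathsf t\phi(g,y),\,a+a_0(y)\big)\,\phi(g,y),$$
where $a_0(y)$ is determined by $E(1,y,0)=1_y$. Each $E(g,\cdot,\cdot)$ is a chart of $\Gamma$ centred at $g$. Hence $u(g)=E(g,y,w(g))$ identifies a neighbourhood of $\iota$ with a ball in the Banach space
$$\mathbb E=T_xP\times\{w\in C^0(K,A_x):w(1)=0\}.$$

In this chart $\alpha_k(y,w)=(y',w')$, where
$$(y',w'(g))=\Theta\big(g,k,y,w(gk),w(k)\big)$$
for a smooth map $\Theta$ of finitely many variables. So $\alpha_k$ is a superposition operator composed with the linear map $(y,w)\mapsto(y,w(\cdot\,k),w(k))$. The latter is uniformly bounded and strongly continuous in $k$. Therefore, on a fixed ball, $\alpha_k$ is smooth, and each of its derivatives is uniformly bounded and strongly continuous in $k$.

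*Step 3: linearization.* The operators $D_k=d\alpha_k(0)$ form a bounded, strongly continuous representation of $K$. Define
$$\Pi(u)=\int_KD_k^{-1}\alpha_k(u)\,dk.$$
The bounds of Step 2 allow differentiation under the integral to all orders. Thus $\Pi$ is smooth, $d\Pi(0)=\mathrm{id}$, and $\Pi\alpha_k=D_k\Pi$ near $0$. By the inverse function theorem, $\Pi$ has a smooth equivariant local inverse.

The $T_xP$-component of $D_k(0,w)$ is $\rho(w(k))=0$. So $D$ induces a representation of $K$ on the quotient $T_xP$ of $\mathbb E$. Averaging a linear section gives an equivariant linear section $j:T_xP\to\mathbb E$.

On a small invariant ball, put $\psi=\Pi^{-1}j$. Then $z\mapsto y(\psi(z))$ is a chart of $P$. Use this chart, and set $\lambda(g,z)=\psi(z)(g)$. The identity $\psi(kz)=\alpha_k\psi(z)$ says that $\lambda(k,z)$ is an arrow from $z$ to $kz$, and that
$$\lambda(gk,z)=\lambda(g,kz)\,\lambda(k,z).\tag{3}$$
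Also $\lambda(k,0)=k$.

*Step 4: regularity.* All $z$-derivatives of $\lambda$ exist and are continuous in $(g,z)$. Fix $(k_0,z_0)$ and a chart $\kappa$ of $\Gamma$ at $\gamma_0=\lambda(k_0,z_0)$. Let $\chi\ge0$ be a smooth function on $K$ of integral one, supported near $1$. The map
$$\Xi(\gamma)=\int_K\chi(g)\,\kappa\big(\lambda(g,\mathsf t\gamma)\gamma\big)\,dg$$
is smooth near $\gamma_0$. As the support of $\chi$ shrinks, $d\Xi(\gamma_0)$ tends to $d\kappa(\gamma_0)$. So we may assume that $\Xi$ is a local diffeomorphism. By (3),
$$\Xi(\lambda(k,z))=\int_K\chi(gk^{-1})\,\kappa(\lambda(g,z))\,dg.\tag{4}$$
The right side is smooth in $(k,z)$, and hence so is $\lambda$.

*Step 5: the analytic case.* Choose $\varepsilon,\phi,\kappa$ analytic. For $\phi$, use an analytic metric on $\Gamma$, which exists by the Grauert–Morrey embedding theorem. Then $\Theta$ extends holomorphically in its last three variables to a fixed complex ball. So $\Pi$ and $\psi$ are analytic, and $\lambda(g,z)$ is analytic in $z$, uniformly in $g$.

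By (4), $\partial_g\lambda(1,z)$ is also analytic in $z$. It assigns to each $\xi\in\mathfrak k$ an analytic section of the algebroid. By (3), $t\mapsto\lambda(\exp t\xi,z)$ is an integral curve of the corresponding right-invariant vector field. Thus $\lambda$ is analytic near $\{1\}\times P_0$, and by (3) it is analytic everywhere. ∎

## 4. Proof of Theorem A

Write $c=(m_0,s_0)$, $x=p(s_0)$ and $K'=f(K)$, so that $\mathfrak k'=\mathfrak i_c$. Proposition 4 gives morphisms
$$\tau:K\ltimes S_0\to\mathcal H,\qquad \lambda:K'\ltimes X_0\to\mathcal G.$$
Let $K$ act on $X_0$ through $f$, and write $\lambda(k,y)$ for $\lambda(f(k),y)$. We shrink invariant neighbourhoods as needed, and linearize compact group actions at fixed points by Bochner's theorem.

### Step 1. Making the two actions compatible

We claim that we may assume
$$f(\tau(k,s))=\lambda(k,p(s)).\tag{5}$$

The group $K$ acts on the manifold $\{(g,s)\in\mathcal G\times S_0:\mathsf sg=p(s),\ \mathsf tg\in X_0\}$ by
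$$k(g,s)=\big(\lambda(k,\mathsf tg)\,g\,f(\tau(k,s))^{-1},\ ks\big).$$
It fixes $(1_x,s_0)$, and the projection to $S_0$ is an equivariant submersion. Linearize at the fixed point and take an invariant subspace complementary to the fibre. This gives an equivariant local section $s\mapsto(\theta(s),s)$ with $\theta(s_0)=1_x$.

On $\mathcal H|_{S_0}$ define
$$p'=\mathsf t\theta,\qquad f'(h)=\theta(\mathsf th)f(h)\theta(\mathsf sh)^{-1},\qquad L_S'=L_S+\theta^*\Omega.$$
Equivariance of the section is exactly (5) for the primed data.

These data again form a $Z$-level. Conditions (L1) and (L2) follow from
$$d\theta^*\Omega=p^*\eta_X-p'^*\eta_X,\qquad f'^*\Omega=f^*\Omega+\mathsf t^*\theta^*\Omega-\mathsf s^*\theta^*\Omega.$$
If $p_*v=\rho a$, put $a'=\theta_*v\cdot a\cdot0_{\theta(s)^{-1}}$, multiplying in $T\mathcal G$. Then $(v,a)\mapsto(v,a')$ is a bijection onto the pairs with $p'_*v=\rho a'$. It sends $(\rho h,f_*h)$ to $(\rho h,f'_*h)$. Multiplicativity of $\Omega$ gives
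$$p'^*\sigma a'=p^*\sigma a+i_v\theta^*\Omega.$$
This proves (L3) and (L4).

The map $(m,s)\mapsto(\theta(s)m,s)$ identifies the old and new level sets over $S_0$ equivariantly. By Lemma 3, it extends to a local diffeomorphism of $N$ that fixes $c$ and commutes with $q$. For maps into the level set, it identifies the old and new pullbacks of $L_N$, by the cancellation in Lemma 2. So it suffices to prove the theorem for the primed data, and we assume (5).

Now $K$ acts on $\Phi^{-1}(X_0)$ by $km=\lambda(k,\Phi m)m$, and diagonally on $N_0=\Phi^{-1}(X_0)\times S_0$. It fixes $c$. The maps $\Phi$ and $p$ are equivariant, and $q$ is invariant. On $C\cap N_0$, the action is that of the arrows $\tau(k,s)$.

### Step 2. The moment map

Choose $b_0\in\Omega^2(X_0)$ with $db_0=\eta_X$. The multiplicative form $\lambda^*\Omega+\mathsf t^*b_0-\mathsf s^*b_0$ on $K'\ltimes X_0$ is closed. Its restrictions $\beta_k$ to the slices $\{k\}\times X_0$ satisfy $\beta_{kl}=l^*\beta_k+\beta_l$. Hence the closed form $b_1=\int\beta_k\,dk$ satisfies $b_1=l^*b_1+\beta_l$. With $b=b_0+b_1$, the form
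$$\varpi=\lambda^*\Omega+\mathsf t^*b-\mathsf s^*b$$
is closed, multiplicative, and zero on every slice.

The flow of an invariant vector field of $K'$ permutes the slices. Cartan's formula therefore shows that $\sigma_\varpi(\xi)$ is closed for $\xi\in\mathfrak k'$. Define $\mu_X:X_0\to\mathfrak k'^*$ by
$$d\mu_X^\xi=\sigma_\varpi(\xi),\qquad\mu_X(x)=0.$$
The map $(l,y)\mapsto(klk^{-1},ky)$ preserves $\varpi$, because $\varpi$ is multiplicative and zero on slices. Hence $\mu_X$ is equivariant.

At $x$ we have $d\mu_X^\xi=\sigma\xi$. The map $\sigma$ is injective on $\mathfrak k'\subset\ker\rho$, so $\mu_X$ is a submersion at $x$. Let $e$ be an equivariant linear projection onto $\mathsf E=\ker d\mu_X(x)$. Then $(\mu_X,e)$ is a chart at $x$.

On $N_0$ define
$$L'=L_N+\Phi^*b-p^*b,\qquad \mu=\mu_X\Phi-\mu_Xp,\qquad F=e\Phi-ep,$$
regarding $\mathfrak k'^*$ as a subspace of $\mathfrak k^*$.

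On the two action groupoids of $K$, the Dirac structures $L_M+\Phi^*b$ and $L_S+p^*b$ each satisfy $\mathsf t^*L=\mathsf s^*L+\varpi$, with $\varpi$ pulled back. For $S$ this uses (5). Restricting to slices shows that both are invariant. By (1), they have moment maps $\mu_X\Phi$ and $\mu_Xp$. Thus $L'$ is invariant and $q^*\eta_Z$-twisted, and $(\xi_N,d\mu^\xi)\in L'$.

Near $c$ we have
$$C=\{\mu=0,\ F=0\},\qquad T_v=\ker d\mu_v\cap\ker dF_v\quad(v\in C).\tag{6}$$
The form $\Phi^*b-p^*b$ vanishes on $T_v$, so $L'$ and $L_N$ have the same pullback $\Lambda_v$.

### Step 3. The slice, and properties (a) and (b)

Let $D=\operatorname{ran}L'_c=\operatorname{ran}L_{N,c}$. The space $e^*\mathsf E^*$ is complementary to $\sigma(\mathfrak i_c)$ in $T_x^*X$. By the last claim of Lemma 1, $dF(D)=\mathsf E$. Since $c$ is fixed, $(0,d\mu^\xi_c)\in L'$, so $d\mu(D)=0$.

The subspace $O_c\subset D\cap\ker dF$ is $K$-invariant. Choose an invariant submanifold $\Sigma$ through $c$ with $T_c\Sigma\oplus O_c=T_cN$. Set $V=\Sigma\cap F^{-1}(0)$. Near $c$ this is a submanifold, and
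$$T_cV\oplus O_c=\ker dF_c,\qquad T_cV+D=T_cN.\tag{7}$$
By the second identity, $L_V=L'|_V$ is a smooth Dirac structure near $c$. It is invariant and has moment map $\mu|_V$. Take $V$ to be a small ball in linearizing coordinates. Property (a) follows from (6).

The range of $\Lambda_c$ is $D\cap\ker dF_c=(D\cap T_cV)\oplus O_c$, and $O_c$ lies in the radical of its 2-form. Therefore $\ker L_{V,c}=\ker\Lambda_c\cap T_cV$. By Lemma 1,
$$\ker L_{V,c}\cap\ker\nu_*=O_c\cap T_cV=0.$$
This is an open condition, so it holds on $V$ after shrinking.

The spaces $O_v$ are images of a continuous bundle map and lie in $T_v$. So (7) gives $T_vV+O_v=\ker dF_v$ for $v\in\mu^{-1}(0)$ near $c$. Hence $T_v=(T_vV\cap\ker d\mu)+O_v$.

Let $(u,\beta)\in L_{Z,\nu(v)}$. By Lemma 1 there is $(w,q^*\beta)\in\Lambda_v$ with $q_*w=u$. Subtracting an element of $O_v$, we may take $w\in T_vV\cap\ker d\mu$. The pullbacks of $\Lambda_v$ and $L_V$ to this subspace agree. Thus $(w,\nu^*\beta+d\mu^\xi)\in L_V$ for some $\xi\in\mathfrak k$. It follows that
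$$(w-\xi_V,\nu^*\beta)\in L_V,\qquad \nu_*(w-\xi_V)=u.$$
So $L_Z\subset\nu_*L_V$ at $v$, and equality follows by dimension. This proves (b).

### Step 4. Properties (c) and (d)

Let $\mathfrak u$ be a complement to $\mathfrak k$ in $\operatorname{Lie}(\mathcal H)_{s_0}$. The infinitesimal action maps it isomorphically onto $O_c$. Apply Lemma 3 to $(u,s)\mapsto f(\varepsilon(s,u))$, for $u\in\mathfrak u$, and put
$$\Psi(u,(m,s))=\big(\Psi_{(u,s)}m,\ \mathsf t\varepsilon(s,u)\big).$$
Then $\Psi(0,n)=n$, and $\Psi(u,n)\in C$ if and only if $n\in C$. In that case $\Psi(u,n)=\varepsilon(s,u)n$. The restriction of $\Psi$ to $\mathfrak u\times\Sigma$ is a local diffeomorphism at $(0,c)$, and $\Sigma\cap C=V\cap C$ near $c$. This proves (c).

Suppose the action is proper. We claim that, for small $V$, every arrow between points of $V\cap C$ has the form $\tau(k,s)$.

Otherwise there are arrows $h_i$, not of this form, with $v_i\to c$ and $h_iv_i\to c$ in $V\cap C$. By properness, a subsequence of the $h_i$ converges to some $k\in K$. Composing with $\tau(k^{-1},\cdot)$, we may assume $h_i\to1_{s_0}$. The map
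$$\mathfrak u\times K\times S_0\to\mathcal H,\qquad(u,l,s)\mapsto\varepsilon(ls,u)\,\tau(l,s),$$
is a local diffeomorphism at $(0,1,s_0)$. Let $(u_i,l_i,s_i)$ be the coordinates of $h_i$. Then $\Psi(u_i,l_iv_i)=h_iv_i=\Psi(0,h_iv_i)$. Hence $u_i=0$, a contradiction.

The element $k$ in the claim is unique, since $\tau(\cdot,s)$ is an embedding for $s$ near $s_0$. This identifies the restricted groupoid.

The map $\pi$ is open, because local bisections act by local homeomorphisms. So by (c), $\mu^{-1}(0)/K\to Q$ is an open embedding. By (c) and Lemma 3, an invariant function on the saturation of $\mu^{-1}(0)$ is smooth exactly when its restriction to $\mu^{-1}(0)$ is smooth. The same holds over open subsets. This proves (d).

Besides Proposition 4, Steps 1–4 use only charts, averaging, the Poincaré homotopy formula, and the implicit function theorem. All of these can be taken analytic when the data are.

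### Step 5. Property (e)

Here $L_V$ is the graph of an invariant 2-form $\omega$, with $i_{\xi_V}\omega=d\mu^\xi$. So $d\mu$ vanishes at the points of the connected set $V^K$, and $\mu=0$ there.

Let $W$ be the sum of the nontrivial isotypic components of $T_0V$. At $0$, invariance gives $\omega(W,T_0V^K)=0$ and $\nu_*W=0$. By (b), $\omega_W=\omega_0|_W$ is symplectic.

Choose a local primitive $b_Z$ of $\eta_Z$. The form $\omega+\nu^*b_Z$ is closed and invariant, with the same moment map. Its restrictions to the fibres $\{t\}\times W$, for $t\in V^K$, are symplectic near the origin.

Apply the equivariant Moser argument to these fibres, using the radial primitive. It gives equivariant charts, smooth in $t$ and fixing $w=0$, in which each fibre form equals $\omega_W$. In these charts, $\mu^\xi(t,w)$ and $\frac12\omega_W(\xi w,w)$ have the same $w$-derivative, and both vanish at $w=0$. So they are equal. ∎

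## 5. Proof of Theorem B

Assume that the action is proper. All stabilizers are then compact. The orbit relation is closed and $\pi$ is open, so $Q$ is locally compact and Hausdorff.

Fix a model $V$ at $c$ as in Theorem A. Put $R_0=V^K\cap\mu^{-1}(0)$ and $L^K=L_V|_{V^K}$. Averaging identifies $L^K$ with the $K$-fixed subbundle of $L_V$ over $V^K$. It is therefore a smooth Dirac structure. Along $V^K$ we have $(0,d\mu^\xi)\in L_V$, so $R_0$ is a union of leaves of $L^K$.

**Lemma 5.** *The map $\pi$ identifies $R_0$ diffeomorphically with the part of the type set of $\pi(c)$ that lies in $\mu^{-1}(0)/K$. Let $Y$ be a submanifold of this set, and let $R\subset R_0$ be the corresponding submanifold. Then $\widehat Y$ is a submanifold of $N$, and $\widehat Y\to Y$ is a submersion.*

*For $v\in R$, all admissible velocities at points of the orbit of $v$ are tangent to $\widehat Y$ if and only if $\operatorname{ran}L^K_v\subset T_vR$.*

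*Proof.* A closed subgroup of $K$ that is isomorphic to $K$ equals $K$, by counting dimension and components. The invariant projection $V\to V^K$ induces a smooth left inverse of $V^K\to V/K$. With (d), this proves the first claim.

By (c), $\widehat Y$ coincides near $R$ with $\Psi(U\times R)$, and $\pi$ is the projection to $R$. Local bisections transport this description to all of $\widehat Y$. They preserve admissibility by Lemma 2, so it suffices to consider curves through $v$.

A curve of constant type through $v$ has the form $\Psi(u(t),v(t))$ with $v(t)\in R_0$. Its initial velocity is $v'(0)$ plus an element of $O_v$. The space $O_v$ lies in both $\operatorname{ran}L_N$ and $T_v\widehat Y$. By (a), the curve is admissible exactly when $v'(0)\in\operatorname{ran}L^K$. Every vector in $\operatorname{ran}L^K_v$ arises in this way, from a curve in the leaf through $v$. Finally, $T_v\widehat Y\cap T_vV=T_vR$. ∎

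### Part 1

Let $Y$ be saturated. Use a model at a point of $\widehat Y$, so that $\operatorname{ran}L^K\subset TR$ along $R$. Then $L_R=L^K|_R$ is the image of the smooth bundle map $(w,\alpha)\mapsto(w,\alpha|_{TR})$ on $L^K$ over $R$. It has constant rank $\dim R$. So it is a smooth Dirac structure, twisted by $\nu^*\eta_Z$.

We check that $\nu|_R$ is strong Dirac. Given $(u,\beta)\in L_Z$, property (b) provides $(w,\nu^*\beta)\in L_V$ with $\nu_*w=u$. Its average lies in $L^K$. Hence $\nu_*L_R=L_Z$.

Now let $w\in\ker L_R\cap\ker\nu_*$. Then $(w,\alpha)\in L^K$ for some $\alpha$ vanishing on $TR$, and hence on $\operatorname{ran}L^K$. So $(0,\alpha)\in L^K$, and $(w,0)\in L^K\subset L_V$. By (b), $w=0$.

By (a), (c) and Lemma 2, the pullback of $L_N$ to $U\times R$ is the pullback of $L_R$. Thus, near each point of $\widehat Y$, $L_N|_{\widehat Y}$ is the pullback of a local Dirac structure on $Y$ for which $\bar q$ is strong Dirac.

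Two points in one fibre of $\pi$ are related by a local bisection. It commutes with $\pi$ and preserves $L_N|_{\widehat Y}$ by Lemma 2. So the local structures agree, and $Y$ is reduced.

A manifold that is open in a type set is saturated by definition. Finally, by Lemma 5, $Y$ is saturated with $L_Y$ nondegenerate exactly when $TR=\operatorname{ran}L^K$ along $R$. The only such germ through $c$ is that of the leaf of $L^K$.

### Part 2

We use the following standard results.

- If $P=(P_1,\dots,P_l)$ generates the invariant polynomials of a representation of a compact Lie group, then every smooth invariant function is a smooth function of $P$ [Sc].
- Whitney's condition (b) does not depend on the smooth local embedding of a space into Euclidean space [Pf, §1.4].
- For a subanalytic set of dimension at most $i$, the points where it is a smooth $i$-manifold form a subanalytic analytic manifold. The complement has dimension less than $i$ [Ta; BiM, §7].
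- For disjoint subanalytic analytic manifolds $Y,Y'$, the set of points of $Y$ where $Y'$ fails condition (b) is subanalytic, of dimension less than $\dim Y$ [Hi, Ve].

In each of the three cases, $Q$ is locally diffeomorphic, preserving types, to $\mathcal A/K$. Here $\mathcal A$ is a closed invariant analytic subset of a ball in a representation. In case (i) this is (e), and in case (iii) it is the analytic statement of Theorem A. In case (ii), property (c) shows that $\mu^{-1}(0)$ is an invariant submanifold. We linearize it and take $\mathcal A$ to be a whole ball.

Choose $P$ with $P_1=|v|^2$. It is proper and separates orbits. So it embeds $\mathcal A/K$ as a closed subanalytic subset of an open set in $\mathbb R^l$. The type sets are also subanalytic, being proper images of semianalytic sets.

We now use Mather's canonical construction, as in [GWPL, Ch. I]. Put $n=\dim N$ and $Q_n=Q$. Given the closed set $Q_i$, let $Y_i$ consist of the points having a neighbourhood in $Q_i$ such that:

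- it is a smooth $i$-manifold of constant type;
- every $Y_j$ with $j>i$ satisfies Whitney's condition (b) along it.

Put $Q_{i-1}=Q_i\setminus Y_i$.

The set where the type is not locally constant on a subanalytic manifold is subanalytic and nowhere dense. Together with the facts above, this shows by descending induction that, in each chart, $Q_i$ is subanalytic of dimension at most $i$. So the connected components of the $Y_i$ form a locally finite Whitney stratification. The frontier condition follows from Whitney's condition [GWPL, II.5].

The construction uses only the smooth structure and the types. Hence every type-preserving local diffeomorphism of $Q$ preserves each $Y_i$.

To see that a stratum $Y$ is saturated, take a model at $c\in\widehat Y$ and an element $(w,\alpha)\in L^K_c$. Let $\phi$ be the invariant linear function with $d\phi=\alpha$. Consider the equivariant bundle map
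$$L_V\oplus\nu^*T^*Z\to T^*V,\qquad((w',\alpha'),\beta)\mapsto\alpha'-\nu^*\beta.$$
It is surjective, because the annihilator of its image is $\ker L_V\cap\ker\nu_*=0$. Lift $d\phi$ to a section with value $((w,\alpha),0)$ at $c$, and average it. We obtain an invariant section $(\tilde w,d\phi+\nu^*\beta)$ of $L_V$ with $\tilde w(c)=w$.

Since $L_V$ is isotropic,
$$\tilde w(\mu^\xi)=-(d\phi+\nu^*\beta)(\xi_V)=0.$$
So the flow of $\tilde w$ induces type-preserving local diffeomorphisms of $Q$. Its trajectory through $c$ therefore stays in $R$ for small times, and $w\in T_cR$. By Lemma 5, $Y$ is saturated.

In cases (i) and (ii), small translations along the fixed subspace of the linear model are also type-preserving local diffeomorphisms. Each stratum is therefore open in its type set. So the strata are the connected components of the type sets.

### Part 3

If $Z$ is Poisson, (b) gives $\ker L_V=0$ at $0$. So, after shrinking, $L_V$ is a Poisson structure.

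Let $\phi_1,\phi_2\in C^\infty(Q)$. Extend their pullbacks from $\mu^{-1}(0)$ to invariant functions $\tilde\phi_1,\tilde\phi_2$ on $V$. The Hamiltonian vector field $\zeta$ of $\tilde\phi_1$ is invariant and preserves $\mu$. By (a) and (d), its trajectories in $\mu^{-1}(0)$ are admissible.

Let $Y$ be any saturated submanifold meeting this chart. It is Poisson, because $\bar q|_Y$ is strong Dirac. By (c), $R'=V\cap\widehat Y$ is a submanifold with $TR'=TV\cap T\widehat Y$, and $R'\to Y$ is a submersion. Hence $\zeta$ is tangent to $R'$, and
$$(\zeta,\,d\tilde\phi_1|_{R'})\in L_V|_{R'}=\pi^*L_Y.$$
It follows that
$$\{\tilde\phi_1,\tilde\phi_2\}|_{R'}=\pi^*\{\phi_1|_Y,\phi_2|_Y\}_Y.$$

By part 1, saturated submanifolds cover $Q$. The right side does not depend on the chart, and the left side does not depend on $Y$. So the formula defines a unique bracket on $C^\infty(Q)$. Smoothness and the Jacobi identity are inherited from $V$. The map $\bar q$ is Poisson because it is Poisson on each $Y$. ∎

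## 6. Complements

**Comparison with the regular theory.** Suppose $C$ and $Q$ are manifolds and $\pi$ is a submersion. Then $\mu^{-1}(0)\to Q$ is a submersion whose fibre through $0$ is a point. It is a local diffeomorphism there, so $K$ acts trivially on $\mu^{-1}(0)$ near $0$. The strata are then the components of $Q$, with the Dirac structure of [BM].

In case (i), on the other hand, $T_c=O_c\oplus T_cV$. By (c) and (e), cleanness fails at $c$ whenever the identity component of $K$ acts nontrivially on $V$. All such points lie outside the reduction theorems of [BM] and [Ma].

**Residual groupoid actions.** Suppose $M$ is Hamiltonian for $\mathcal G\times\mathcal G'$, where $\mathcal G'\rightrightarrows X'$. Then $S\times X'$, with Dirac structure $L_S\times TX'$ and groupoid $\mathcal H\times X'$, is a $(Z\times X')$-level. Theorem B then gives strong Dirac maps to $Z\times X'$. Local bisections of $\mathcal G'$ act on $Q$ by type-preserving local diffeomorphisms, so $\mathcal G'$ acts on each $Y_i$.

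**A criterion for properness.** Let $\mathcal G=G\ltimes X$, where $X=\mathfrak g^*$, or $X=G$ with its Cartan–Dirac structure. If $G$ acts properly on $M$ and $\mathcal H$ is closed in $G\times S$, then $\mathcal H$ acts properly on $C$. For example, Theorem B stratifies the reduction of any analytic Hamiltonian quasi-Poisson manifold of a compact group along any such analytic level.

**Properness cannot be omitted.** Let $M=\mathbb R^2$ be symplectic, with $\Phi(x,y)=x^2$, $\mathcal G=T^*\mathbb R$, $S=\{0\}$, $\mathcal H=\mathbb R$, and $Z$ a point. Conditions (i)–(iii) all hold. The action on $C=\{x=0\}$ is trivial, so $Q$ is a line of constant type. Its induced Dirac structure is $TQ$, and $Q\to Z$ is not strong Dirac.

**Part 2 fails for general smooth data.** Give $M=\mathbb R^n$ the zero Poisson structure and the trivial circle action. Every smooth function is a moment map. So every closed subset of $\mathbb R^n$, including a Cantor set, occurs as a proper reduction $Q$.

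**The non-integrable case.** Without groupoids, one can still weaken cleanness to cleanness along the leaves. Here $A=L_X$.

**Proposition 6.** *Let $\Phi$ be strong Dirac, and let $(S,L_S,p,q)$ satisfy (L1) and (L3). Let $R\subset C$ be a submanifold of $N$ such that $\dim\mathfrak i_c$ is constant on $R$ and*
$$T_c\cap\operatorname{ran}L_N\subset T_cR\qquad(c\in R).$$
*Let $\pi:R\to Y$ be a surjective submersion with connected fibres and $\ker d\pi_c=O_c$. Then $L_N|_R=\pi^*L_Y$ for a Dirac structure $L_Y$, and $q$ descends to a strong Dirac map $Y\to Z$.*

*Proof.* The proof of Lemma 1 uses no groupoids. Over $R$, consider the bundle map $L_N\to p^*TX$ that sends an element with vector part $(w,v)$ to $\Phi_*w-p_*v$. By Lemma 1, its corank is $\dim\mathfrak i_c$, so its kernel is a smooth bundle.

By hypothesis, this kernel consists exactly of the elements whose vector part is tangent to $R$. It maps onto $L_N|_R$, which is therefore smooth. This Dirac structure has the same range and 2-form as $\Lambda_c$. So Lemma 1 gives
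$$q_*(L_N|_R)=L_Z,\qquad \ker(L_N|_R)\cap\ker q_*=\ker d\pi.$$
In particular, $q$ and the twist $q^*\eta_Z$ descend to $Y$.

A Dirac structure with basic twist, whose kernel contains the vertical bundle of a surjective submersion with connected fibres, is a pullback [BM, §1.3]. The two displayed identities then say that $Y\to Z$ is strong Dirac. ∎

The theorem of [BM] is the case $L_S=\operatorname{graph}\gamma$, $R=C$ and $T_cR=T_c$.
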